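\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\i{\,\lrcorner\,}
\def\la{\langle}
\def\ra{\rangle}
\def\n{\nabla}
\def\o{\omega}
\def\s{\sigma}
\def\l{\lambda}
\def\L{\Lambda}
\def\G{\Gamma}
\def\RM{\mathbb{R}}
\def\tr{\mathrm{tr}}
\def\vol{\mathrm{vol}}
\def\Id{\mathrm{Id}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newtheorem{ede}{Definition}[section]
\newtheorem{epr}[ede]{Proposition}
\newtheorem{ath}[ede]{Theorem}
\newtheorem{elem}[ede]{Lemma}
\newtheorem{ecor}[ede]{Corollary}

\title{Closed Twistor Forms of Low Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify closed twistor $q$--forms on Riemannian manifolds of dimension $n$ for $3\le q\le n/4$, or equivalently Killing forms of degree between $3n/4$ and $n-3$. Nothing is assumed about curvature, holonomy or completeness. Up to a warped product, every such form is either special or an exterior power of a closed twistor $2$--form.
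\end{abstract}

\maketitle

\section{Introduction}

{\em Killing forms} go back to Yano \cite{yano}. They give first integrals of the geodesic flow, and they account for the separability of field equations on rotating black holes (cf. \cite{fkk}). The basic problem is to find the metrics which carry one. The Hodge dual of a Killing form of degree $n-q$ is a {\em closed twistor $q$--form}, that is, a solution of $\n_X\o=X\wedge z$, and we will work with the latter.

For $q=1$ these are the closed conformal vector fields, and the metric is locally a warped product where they do not vanish. For $q=2$, Moroianu \cite{mor} classified the compact manifolds on which $\o$ is the derivative of a Killing vector field. Houri, Oota and Yasui \cite{hoy} then showed that closed twistor $2$--forms lead locally to the generalized Kerr--NUT--de Sitter metrics (see also \cite{kfk}, \cite{gm}). For $q\ge3$ the integrability conditions are known \cite{bat}, but the classification results we are aware of all need an extra hypothesis. Semmelmann \cite{sem} treated the {\em special} forms, and there are results for symmetric spaces, products and reduced holonomy (\cite{bms}, \cite{ms1}, \cite{ms2}, \cite{ns}, \cite{sem2}). The problem on twistor forms with twistor derivative raised at the end of \cite{mor} concerns a particular class of closed twistor forms of degree $q\ge3$.

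Three sources of examples are known in every dimension: special forms, such as those induced by parallel forms on the metric cone \cite{sem}; exterior powers of closed twistor $2$--forms \cite{kkpf}; and lifts from the fibre of a warped product \cite{kkk}. We prove that {\em for $3\le q\le n/4$ there are no others} (Theorem \ref{clas}). Moreover, as soon as $\o$ is not divisible by a $1$--form at one point, it is of the first or of the second kind on the whole manifold. In the compact non--parallel case, such a form is a power of a closed twistor $2$--form unless the manifold is a spherical space form or is covered by a $3$--Sasakian manifold (Corollary \ref{compact}).

The method used for $q=2$ rests on the normal form of a skew--symmetric matrix, which has no analogue in higher degree. We replace it by the geometry of the hyperplane section which $\o$ defines in the Grassmannian of $q$--planes. Section 2 fixes the notation, and Section 3 characterizes the powers of $2$--forms in these terms. In Section 4 we split the integrability condition into two independent equations, which are solved in Section 5. The forms divisible by a $1$--form are studied in Section 6, and the classification follows in Section 7.

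\section{Preliminaries}

Let $(M^n,g)$ be a connected Riemannian manifold. We use $g$ to identify vectors with $1$--forms.

\begin{ede}
A $q$--form $\o$ is a {\em closed twistor form} if there is a $(q-1)$--form $z$ such that
\beq\label{tw}\n_X\o=X\wedge z,\qquad\forall\ X\in TM.\eeq
It is called {\em special} if in addition, for some real constant $\kappa$,
\beq\label{sp}\n_Xz=-\kappa\,X\i\o,\qquad\forall\ X\in TM.\eeq
\end{ede}

Equation (\ref{tw}) gives $d\o=0$ and $\delta\o=-(n-q+1)z$. Locally it says that $u=*\o$ is a Killing form, {\em i.e.} $\n_Xu=X\i v$ for some form $v$. If (\ref{sp}) holds, $z$ is a special Killing form in the sense of Tachibana and Yu \cite{ty}. Parallel forms are special with $\kappa=0$.

We will need the following known facts. A non--zero solution of (\ref{tw}) does not vanish on any open set \cite{sem}. Along a geodesic $c$ the form $\dot c\wedge\o$ is parallel, and hence so is the restriction of $\o$ to $\dot c^\perp$. If $\n_X\s=X\wedge\xi$ for a $2$--form $\s$, then $\n_X\s^k=X\wedge k\xi\wedge\s^{k-1}$. Finally, if $\o_N$ is a closed twistor $r$--form on $N$ and $f$ is a positive function on an oriented manifold $B$, then
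\beq\label{warp}\o=f^{r+1}\vol_B\wedge\o_N\eeq
is a closed twistor form on $B\times_fN=(B\times N,\,g_B+f^2g_N)$, cf. \cite[Theorem 1]{kkk}.

Let now $V$ be a Euclidean space of dimension $n$ and let $\o\in\L^qV$. A {\em linear factor} of $\o$ is a non--zero vector $\eta$ with $\eta\wedge\o=0$. If $\o\ne0$, the linear factors span a space of dimension at most $q$.

We omit the sign $\wedge$ in multivectors on which forms are evaluated. An {\em $r$--plane} is a non--zero decomposable $r$--vector $\Pi=x_1\cdots x_r$, and the same letter denotes the span of the $x_i$. We write $\Pi_i$ and $\Pi_{ij}$ for the products obtained by omitting one or two factors, with signs fixed by
$$\Pi=x_i\Pi_i=x_ix_j\Pi_{ij}.$$
No summation convention is used. We also regard $\o$ as the linear map $\L^{q-1}V\to V$ given by $\la\o(L),y\ra=\o(yL)$. For any linear map $w:\L^{q-1}V\to V$ and any $q$--plane $\Pi$ we set
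$$\mu_w(\Pi):V\to V,\quad y\mapsto\sum_i\la w(\Pi_i),y\ra x_i,\qquad\qquad\hat w(\Pi):=\tr\,\mu_w(\Pi).$$
Both are linear in $\Pi$, so $\hat w$ is a $q$--form. The endomorphism $\mu:=\mu_\o$ takes values in $\Pi$ and equals $\o(\Pi)\Id$ on $\Pi$. If $\o(\Pi)\ne0$, the vectors $\o(\Pi_i)$ form a basis of a subspace $\G=\G(\Pi)$, and
$$V=\Pi\oplus\G^\perp=\Pi^\perp\oplus\G.$$
Let $D$ be the subset of the Grassmannian defined by $\o(\Pi)=0$. At a point of $D$, the map $\mu(\Pi):V/\Pi\to\Pi$ is the differential of this equation.

\begin{elem}\label{int}
Let $\o$ satisfy $(\ref{tw})$. On $V=T_xM$ define $w$ by $\la w(L),X\ra=(\n_Xz)(L)$, and let $R$ be the symmetric endomorphism of $\L^2V$ with $\la R(X\wedge Y),Z\wedge W\ra=\la R_{X,Y}Z,W\ra$. Then for every $q$--plane $\Pi$
\beq\label{E}R\Big(\sum_ix_i\wedge\o(\Pi_i)\Big)=\sum_ix_i\wedge w(\Pi_i).\eeq
\end{elem}

\begin{proof}
Differentiating (\ref{tw}) gives $R_{X,Y}\o=Y\wedge\n_Xz-X\wedge\n_Yz$. Evaluated on $\Pi$, this is the scalar product of (\ref{E}) with $-X\wedge Y$.
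\end{proof}

\begin{elem}\label{dep}
If $S,S'$ are linear maps, $S$ has rank at least $2$, and $Sy\wedge S'y=0$ for all $y$, then $S'$ is a multiple of $S$.
\end{elem}

\begin{proof}
Where $Sy\ne0$ we have $S'y=c(y)Sy$. By linearity $c(y)=c(y')$ whenever $Sy$ and $Sy'$ are independent, so $c$ is constant.
\end{proof}

\section{Pfaffian forms}

\begin{ede}
A form is called {\em Pfaffian} if it can be written as $\pm\eta_1\wedge\dots\wedge\eta_e\wedge\s^k$ with $e,k\ge0$, where the $\eta_i$ are $1$--forms and $\s$ is a $2$--form.
\end{ede}

Let $\o\in\L^qV$ with $q\ge3$. To a $q$--plane $\Pi$ we attach the $2$--forms
$$H_{ij}(y,y'):=\o(\Pi)\,\o(yy'\Pi_{ij})-\big(\o(\Pi_i)\wedge\o(\Pi_j)\big)(y,y').$$
They vanish when $y\in\Pi$, so they define a tensor
$$H(\Pi):=\sum_{i<j}x_ix_j\otimes H_{ij}\in\L^2\Pi\otimes\L^2(V/\Pi)^*.$$
If $\o(\Pi)=1$ and $N:=\G^\perp$, then $\o$ splits into components $\o_r\in\L^{q-r}\Pi^*\otimes\L^rN^*\cong\L^r\Pi\otimes\L^rN^*$, with $\o_0=1$, $\o_1=0$ and $\o_2=H(\Pi)$.

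\begin{epr}\label{pf}
$(i)$ $\o$ is Pfaffian if and only if $H(\Pi)$ has rank at most $1$ for every $\Pi$. In particular the Pfaffian forms make up a closed algebraic set.

$(ii)$ If $\mu$ has rank at most $2$ everywhere on $D$, then $\o$ is Pfaffian.

$(iii)$ A Pfaffian form without linear factor is $\pm\s^k$ with $\s^{k+1}\ne0$. The form $\s$ is unique up to sign and locally depends smoothly on $\o$.
\end{epr}

\begin{proof}
We may assume $\o\ne0$. By continuity it suffices to consider planes with $\o(\Pi)=1$.

$(i)$ Let $\o$ be Pfaffian and let $W$ be the common kernel of the $\eta_i$. Then $\s$ restricts to a non--degenerate form $\s_1$ on $\Pi\cap W$. The $\s$--orthogonal of $\Pi\cap W$ in $W$ is $N$. Modulo the $\eta_i$ we have $\s=\s_1+\s_2$ with $\s_2\in\L^2N^*$, whence
\beq\label{hp}H(\Pi)=\pm\,\s_1^{-1}\otimes\s_2.\eeq
So $H(\Pi)$ has rank at most $1$. For a given splitting $V=\Pi\oplus N$, every tensor of rank at most $1$ arises in this way.

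Conversely, assume that $H$ has rank at most $1$ everywhere. Choose $\Pi$ with $H(\Pi)=\pi\otimes\s_2\ne0$, or any $\Pi$ if $H\equiv0$. Let $\tilde\o$ be a Pfaffian form with the same components $\o_0,\o_1,\o_2$, taken decomposable if $H\equiv0$. Suppose that $\o-\tilde\o\ne0$, and let $\varepsilon\in\L^r\Pi\otimes\L^rN^*$, $r\ge3$, be its lowest component. Let $\Pi(s)$ be the graph of $sA$, for $A\in\mathrm{Hom}(\Pi,N)$. Identifying $\Pi(s)$ with $\Pi$ and $V/\Pi(s)$ with $N$, we get
$$H(\Pi(s))-\tilde H(\Pi(s))=s^{r-2}\varepsilon_A+O(s^{r-1}),$$
where $\varepsilon_A$ is, up to sign, the contraction of $\varepsilon$ with $\L^{r-2}A$. These $\L^{r-2}A$ span $\L^{r-2}\Pi^*\otimes\L^{r-2}N$. If $H\equiv0$ we obtain $\varepsilon=0$. Otherwise both curves lie in the manifold of tensors of rank $1$, so $\varepsilon_A$ belongs to its tangent space $\pi\otimes\L^2N^*+\L^2\Pi\otimes\s_2$. Thus $\varepsilon$ is killed by the tensor product of the maps
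$$\L^r\Pi\to\L^{r-2}\Pi\otimes(\L^2\Pi/\RM\pi),\qquad\L^rN^*\to\L^{r-2}N^*\otimes(\L^2N^*/\RM\s_2).$$
Both are injective, because the contractions of a non--zero $r$--vector with $(r-2)$--forms span a space of dimension at least $3$. Again $\varepsilon=0$, a contradiction.

$(ii)$ For $y\in N$ the plane $y\Pi_1$ lies in $D$. Hence $\o(\Pi_1)$ and the $\o(y\Pi_{1j})$ span a space of dimension at most $2$. The latter vectors are orthogonal to $\Pi$ and the former is not, so the $H_{1j}(\cdot,y)$ are pairwise dependent. By Lemma \ref{dep} the $H_{1j}$ are pairwise dependent. The basis of $\Pi$ being arbitrary, $\xi\i H(\Pi)$ has rank at most $1$ for every $\xi\in\Pi^*$. Write $H(\Pi)=\sum\pi_l\otimes\s_l$ with independent $\s_l$. Then the $\xi\i\pi_l$ are pairwise dependent, and by Lemma \ref{dep} so are the $\pi_l$. Now $(i)$ applies.

$(iii)$ We must have $e=0$, and $\s^{k+1}\ne0$ since otherwise $\s^k$ is decomposable. So $\s_2\ne0$, and (\ref{hp}) determines the line spanned by $\s=\s_1+\s_2$ as a smooth function of $\o$. The equation $\o=\pm\s^k$ fixes the scale up to sign.
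\end{proof}

Two more algebraic facts will be used in Section 7.

\begin{elem}\label{res}
Let $n\ge3q$. If $\o$ has no linear factor $($respectively is not Pfaffian$)$, then the same is true of $\o|_{T^\perp}$ for all unit vectors $T$ outside a proper algebraic subset of the sphere.
\end{elem}

\begin{proof}
The exceptional sets are algebraic, so in each case it is enough to find one good $T$. If $\o$ is not Pfaffian, two of the forms $H_{ij}$ are independent for some $\Pi$. They remain independent on some subspace of $V/\Pi$ of dimension at most $4$, hence on a hyperplane.

Let $\o$ have no linear factor, and fix $\Pi$ with $\o(\Pi)\ne0$. Suppose that for each non--zero $T\in\Pi^\perp$ there is a vector $S$ independent of $T$ with $S\wedge T\wedge\o=0$. Evaluating on $yy'\Pi$ with $y,y'\in\G^\perp$ shows that $S\in\G+\RM T$, so we may take $S\in\G$. For each line $\RM S\subset\G$, the linear factors of $S\wedge\o\ne0$ which lie in $\Pi^\perp$ span a space of dimension at most $q$. These spaces cover $\Pi^\perp$, so $n-q\le(q-1)+q$, a contradiction.
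\end{proof}

\begin{elem}\label{div}
Let $\s$ be a $2$--form and let $\tau$ be a form of degree $d<n/2$. If $X\wedge\tau$ is divisible by $\s^j$ for every $X$, then so is $\tau$.
\end{elem}

\begin{proof}
Expand $\tau$ in the monomials of a basis of $\ker\s$. Divisibility can be tested on each coefficient. If a monomial misses some basis vector, take $X$ to be that vector. This leaves only the coefficient of the top monomial, so we may assume that $\s$ is symplectic, $n=2m$ and $d<m$.

Suppose that $\tau=\s^i\wedge\tau'$ with $i<j$ and $\tau'$ not divisible by $\s$. Multiplication by $\s^i$ is injective in degrees at most $m-i$, so every $X\wedge\tau'$ is divisible by $\s$. But $\tau'$ is non--zero on some $\s$--isotropic plane, which lies in a $\s$--isotropic plane of dimension one more. On the latter some $X\wedge\tau'$ is non--zero, a contradiction.
\end{proof}

\section{Splitting the integrability condition}

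In this section and the next one we assume that $q\ge3$ and $n\ge4q$. We fix $\o\in\L^qV\setminus\{0\}$, a linear map $w:\L^{q-1}V\to V$, and a symmetric endomorphism $R$ of $\L^2V$ satisfying (\ref{E}). For $(q-1)$--planes $L,L'$ and $q$--planes $\Pi=x_1\cdots x_q$, $\Pi'=y_1\cdots y_q$ we put
\begin{align*}
B_w(L,L')&:=\la w(L),\o(L')\ra-\la\o(L),w(L')\ra,\\
\Psi_w(\Pi,\Pi')&:=\sum_{i,j}\la x_i,y_j\ra B_w(\Pi_i,\Pi'_j)=\tr\big(\mu_w(\Pi)\,{}^t\!\mu(\Pi')-\mu(\Pi)\,{}^t\!\mu_w(\Pi')\big),\\
\Phi_w(\Pi,\Pi')&:=\tr\big(\mu_w(\Pi)\mu(\Pi')-\mu(\Pi)\mu_w(\Pi')\big).
\end{align*}
By (\ref{E}), the scalar product of $\sum x_i\wedge w(\Pi_i)$ with $\sum y_j\wedge\o(\Pi'_j)$ is symmetric in $\Pi$ and $\Pi'$. Expanding it gives
\beq\label{sym}\Psi_w=\Phi_w.\eeq

For a $(q-2)$--form $\beta$, define $t:\L^{q-1}V\to V$ by $\la t(L),X\ra=(X\wedge\beta)(L)$, and set $w_\pm:=w\pm t$. Then $t(L)\in L$ and $\mu_t(\Pi)$ is skew--symmetric. Hence $\hat t=0$ and $\Psi_t=-\Phi_t$, so that
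\beq\label{sym2}\Psi_{w_-}=\Phi_{w_+}.\eeq
For a $(q-2)$--plane $K$ we have $t(aK)\in\beta(K)a+K$, and therefore
\beq\label{bt}B_t(aK,bK)=2\beta(K)\,\o(abK).\eeq
We show that for a suitable $\beta$ both sides of (\ref{sym2}) vanish on pairs of adjacent planes.

\begin{epr}\label{split}
The form $\beta$ can be chosen so that, with $w':=2w_+-\hat w$,

$(a)$ $(w'(L)\wedge\o)(abL)=0$ for all $(q-1)$--planes $L$ and all $a,b\in V$;

$(b)$ $B_{w_-}(L,L')=0$ whenever $\dim(L\cap L')\ge q-3$.
\end{epr}

\begin{proof}
We extend everything complex multilinearly to $V\otimes\mathbb C$. Let $L=x_1\cdots x_{q-1}$. Using $\o(x_iL)=0$ one finds, for any $\beta$,
\begin{align*}
\tr\big(\mu_{w_+}(aL)\mu(bL)\big)&=\la w_+(L),b\ra\o(aL)-\sum_j\la w_+(L),x_j\ra\o(abL_j)\\
&\qquad+\big(\hat w(aL)-\la w_+(L),a\ra\big)\o(bL)\\
&=-(w_+(L)\wedge\o)(abL)+\hat w(aL)\o(bL).
\end{align*}
We skew--symmetrize in $a$ and $b$. For $a,b\perp L$, equation (\ref{sym2}) becomes
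\beq\label{S}\sum_{i,j}\la x_i,x_j\ra B_{w_-}(aL_i,bL_j)=-(w'(L)\wedge\o)(abL).\eeq

We will use the following observation twice.

\smallskip
$(*)$ {\em Let $K$ be a complex $(q-2)$--plane and let $a,b\perp K$ span a non--degenerate plane, with $\o(abK)=0$. Then there is a unit vector $y$ orthogonal to $K,a,b$ such that both sides of $(\ref{S})$ vanish for $L=yK$.}
\smallskip

Indeed, the right hand side is a linear combination of the values of $\o$ on the products obtained by omitting one factor from $abyK$. One of these values is $\o(abK)=0$, and the other $q$ are linear in $y$. On the orthogonal complement of $K,a,b$ the metric has rank at least $n-2q+2>2q$. It therefore cannot vanish on a subspace of codimension $q$, which proves $(*)$.

{\sc Step 1: the choice of $\beta$.} Let $K$ be totally isotropic and take $\beta=0$ for the moment. In $(*)$ the left hand side of (\ref{S}) reduces to $B_w(aK,bK)$. So the $2$--form $B_K(a,b):=B_w(aK,bK)$ on $K^\perp/K$ vanishes on every non--degenerate plane on which $\s_K(a,b):=\o(abK)$ vanishes. For non--null $a$, the kernel of $\s_K(a,\cdot)$ in $a^\perp$ is spanned by non--null vectors, so $B_K(a,\cdot)$ is a multiple of $\s_K(a,\cdot)$. By density and Lemma \ref{dep},
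$$B_K=2\beta(K)\s_K$$
for some number $\beta(K)$, whenever $\s_K\ne0$ on $K^\perp/K$.

This defines a holomorphic section $\beta$ of $\mathcal O(1)$ on the Grassmannian of totally isotropic $(q-2)$--planes, outside the set $Z=\{\s_K=0\}$. Totally isotropic $q$--planes span $\L^qV\otimes\mathbb C$, so $\o$ is non--zero on one of them. The $(q-2)$--planes which it contains form a projective variety of positive dimension disjoint from $Z$. Our Grassmannian has Picard group $\mathbb Z$, so every divisor meets this variety, and $Z$ has codimension at least $2$. By the theorems of Hartogs and Borel--Weil, $\beta$ is the restriction of a unique $(q-2)$--form, which is real by uniqueness. We fix this $\beta$. By (\ref{bt}),
\beq\label{iso}B_{w_-}(aK,bK)=0\qquad\hbox{for $K$ totally isotropic and }a,b\perp K.\eeq

{\sc Step 2: arbitrary planes.} Fix real orthonormal vectors $a,b$, and put $c(K):=B_{w_-}(aK,bK)$ for complex $(q-2)$--planes $K$ orthogonal to $a$ and $b$. We prove $c(K)=0$ by induction on the rank $k$ of the metric on $K$. The case $k=0$ is (\ref{iso}).

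Let $k\ge1$ and let $K_0\perp a,b$ be totally isotropic of dimension $q-2-k$. For $y_1,\dots,y_k$ orthogonal to $K_0,a,b$, the induction hypothesis shows that $c(y_1\cdots y_kK_0)$ vanishes together with the Gram determinant of the $y_i$. Both are quadratic in each $y_i$, and the latter is irreducible in each $y_i$ when the other vectors are generic. Their ratio is thus independent of every $y_i$:
$$c(y_1\cdots y_kK_0)=C\det(\la y_i,y_j\ra).$$
We can choose the $y_i$ orthonormal with $\o(aby_1\cdots y_kK_0)=0$, since this is one linear condition on $y_1$. Apply $(*)$ to $K=y_1\cdots y_kK_0$. The left hand side of (\ref{S}) equals $(k+1)C$, so $C=0$. This completes the induction.

It follows that $B_{w_-}(aK,bK)=0$ for all real $K,a,b$. Now (\ref{S}) gives $(a)$, which only depends on $a$ and $b$ modulo $L$. Finally, let $J$ be a $(q-3)$--plane. The expression $B_{w_-}(aa'J,bb'J)$ vanishes for $a'=b'$, so it is alternating in all four vectors. It is then invariant under the exchange of $aa'$ and $bb'$. Since $B_{w_-}$ is skew--symmetric, it vanishes, and this is $(b)$.
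\end{proof}

Since $(\xi\wedge\o)(a\Pi)=\o(\Pi)\la\xi,a\ra-\la\xi,\mu(\Pi)a\ra$, condition $(a)$ can also be written
\beq\label{a2}\mu_{w'}(\Pi)\,\mu(\Pi)=\o(\Pi)\,\mu_{w'}(\Pi).\eeq

\section{The case where $\o$ has no linear factor}

The following result is the core of the paper.

\begin{ath}\label{alg}
If $\o$ has no linear factor and is not Pfaffian, then $w$ is a multiple of $\o$.
\end{ath}

We keep the hypotheses of the theorem, and the form $\beta$ of Proposition \ref{split}, in the three lemmas below. From now on all planes are real.

\begin{elem}\label{l1}
The $q$--form $\hat w$ is a multiple of $\o$.
\end{elem}

\begin{proof}
Let $\rho$ be the maximal rank of $\mu$ on $D$. By Proposition \ref{pf} we have $\rho\ge3$. The set $D_\rho\subset D$ where the rank is $\rho$ is open in $D$ and is a smooth hypersurface of the Grassmannian. Fix $\Pi\in D_\rho$ and let $I\subset\Pi$ be the image of $\mu(\Pi)$. A hyperplane $L\subset\Pi$ contains $I$ exactly when $\o(L)=0$. We claim that $w_-(L)=0$ for each such $L$.

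There is nothing to prove if $\rho=q$. Otherwise the pairs $(L,\Pi)$ as above form a manifold of dimension at least $q(n-q)-1$. The projection $(L,\Pi)\mapsto L$ has rank at least $(q-1)(n-q)-1$, that is, corank at most $q$. As $\o(L)=0$ on its image, the differential of $L\mapsto\o(L)$ has rank at most $q$. In other words, the vectors $\o(yL_i)$, for $y\in V$, span a space $G$ of dimension at most $q$.

For $y\perp G$ we have $\la\o(yL_i),y'\ra=-\la\o(y'L_i),y\ra=0$ for all $y'$, so $\mu(yL)=0$. If moreover $y\notin L$, then (\ref{E}) and Cartan's lemma give $w(L)\in L+\RM y$. Since $\dim G^\perp\ge q+1$, we may use two vectors $y$ independent modulo $L$. Hence $w(L)\in L$, and therefore $x:=w_-(L)\in L$.

Suppose that $x\ne0$, and write $L=xK$ and $\Pi=yxK$. By $(b)$, for all $a,b$ and $i$,
$$0=B_{w_-}(L,abK_i)=\o(xabK_i).$$
Thus $\o(L)=0$ and $\o(yxK_i)=0$, so that $\mu(\Pi)$ has rank at most $1$. This contradiction proves the claim.

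The claim means that $\mu_{w_-}(\Pi)$ takes values in $I$. On the other hand $\mu_{\hat w}(\Pi)$ acts on $\Pi$ as $\hat w(\Pi)\Id$, so (\ref{a2}) shows that $\mu_{w_+}(\Pi)$ acts on $I$ as $\frac12\hat w(\Pi)\Id$. The endomorphisms $\mu_{w_+}$ and $\mu_{w_-}$ differ by a skew--symmetric one. Summing over an orthonormal basis $e_i$ of $I$, we obtain
$$\hat w(\Pi)=\sum_i\la\mu_{w_-}(\Pi)e_i,e_i\ra=\sum_i\la\mu_{w_+}(\Pi)e_i,e_i\ra=\frac\rho2\,\hat w(\Pi).$$
Since $\rho\ne2$, the form $\hat w$ vanishes on $D_\rho$. Every hyperplane section of the complex Grassmannian is reduced and irreducible, because it generates the Picard group. So $D_\rho$ is Zariski dense in the section defined by $\o$, and the lemma follows.
\end{proof}

Replacing $(w,R)$ by $(w-\l\o,R-\l\Id)$ preserves (\ref{E}), $(a)$ and $(b)$. We may therefore assume that $\hat w=0$, and we have to show that $w=0$.

\begin{elem}\label{l2}
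The form $\beta$ vanishes.
\end{elem}

\begin{proof}
For a $(q-2)$--plane $K$, let $S$ be the skew--symmetric endomorphism $y\mapsto\o(yK)$, and put $Ty:=w_+(yK)$. It suffices to prove $\beta(K)=0$ on the dense set of planes for which $S$ has maximal rank. The space
$$Y:=\{y\in K^\perp\ |\ Ty\perp K\}$$
has codimension at most $q-2$ in $K^\perp$, so $\dim Y\ge n-2q+4$. For $y\in Y$, condition $(a)$ with $L=yK$ reads
\beq\label{ty}\la Ty,y\ra\la a,Sb\ra+(Ty\wedge Sy)(a,b)=0,\qquad\forall\ a,b\in V.\eeq

Assume first that $Y\cap\ker S$ contains two orthonormal vectors $a,b$. As $S\ne0$, equation (\ref{ty}) gives $\la Ta,a\ra=\la Tb,b\ra=0$. As the rank of $S$ is maximal, every derivative of $S$ with respect to $K$ vanishes on $\ker S\times\ker S$. This means that $\o(abyK_i)=0$ for all $y$ and $i$, whence $\mu(abK)=0$. The scalar product of (\ref{E}), for $\Pi=abK$, with $a\wedge b$ then yields
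$$0=\la w(aK),a\ra+\la w(bK),b\ra=-2\beta(K).$$

In the remaining case $S|_Y$ has rank at least $n-2q+3>q$. Then (\ref{ty}) forces $\la Ty,y\ra=0$ and $Ty\wedge Sy=0$ on $Y$. By Lemma \ref{dep}, $T|_Y$ is a multiple of $S|_Y$, so $B_{w_+}(aK,bK)=0$ for $a,b\in Y$. Comparing with $(b)$ and (\ref{bt}), we get $\beta(K)\la a,Sb\ra=0$ for $a,b\in Y$. Now $S(Y)\subset K^\perp$ is too large to be orthogonal to $Y$, so again $\beta(K)=0$.
\end{proof}

Thus $w$ itself satisfies $(a)$ and $(b)$, with $w'=2w$. Let $\o(\Pi)\ne0$. By (\ref{a2}) the vectors $w(\Pi_i)$ lie in $\G(\Pi)$, so
\beq\label{M}w(\Pi_i)=A_\Pi\,\o(\Pi_i)\eeq
for a unique endomorphism $A_\Pi$ of $\G(\Pi)$. It is symmetric by $(b)$, and its trace is $\hat w(\Pi)/\o(\Pi)=0$.

\begin{elem}\label{l3}
Suppose that $w\ne0$. Then there are mutually orthogonal subspaces $V_1,\dots,V_m$ of $V$, with $m\ge2$, and integers $d_s\ge1$ such that
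$$\o\in\L^{d_1}V_1\otimes\dots\otimes\L^{d_m}V_m\qquad\hbox{and}\qquad w=P\circ\o,$$
where $P$ is symmetric and acts on the $V_s$ by distinct scalars.
\end{elem}

\begin{proof}
On some connected open subset $\mathcal U$ of the Grassmannian, $A_\Pi$ is non--zero and its eigenspaces $\G_1(\Pi),\dots,\G_m(\Pi)$ have constant dimensions $d_s$. We have $m\ge2$ because the trace vanishes. At $\Pi\in\mathcal U$ choose the basis $x_i$ such that the $\o(\Pi_i)$ are orthogonal and $w(\Pi_i)=\l_i\o(\Pi_i)$. The tangent space of the Grassmannian is spanned by the curves $\Pi(\tau)$ obtained by replacing one $x_j$ with $x_j+\tau y$, where $y\perp\G$. Along such a curve $\Pi_j$ is constant, and $\Pi_i(\tau)=\Pi_i+\tau y\Pi_{ij}$ for $i\ne j$.

Write (\ref{M}) as $w(\Pi_i(\tau))=\sum_ka_{ik}(\tau)\o(\Pi_k(\tau))$. Differentiating at $\tau=0$ gives $\dot a_{jk}=0$ and, for $i\ne j$,
\beq\label{var}w(y\Pi_{ij})-\l_i\,\o(y\Pi_{ij})=\sum_k\dot a_{ik}\,\o(\Pi_k).\eeq
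By $(b)$ the left hand side is orthogonal to $\o(\Pi_i)$, so $\dot a_{ii}=0$. Since the multiplicities are constant, the eigenvalues of $A_\Pi$ are constant on $\mathcal U$.

Let now $\l_i\ne\l_j$. Comparing (\ref{var}) with the same equation for $i$ and $j$ exchanged, we see that $\o(y\Pi_{ij})$ and $w(y\Pi_{ij})$ lie in $\G$. The first vector is orthogonal to $\Pi$ because $y\perp\G$, so it vanishes. By $(b)$ the second is then orthogonal to every $\o(\Pi_k)$, so it vanishes too. Hence $\o(\Pi_i)$ and $w(\Pi_i)$ are constant along the curve. It follows that all the $\G_s$ are constant along the curve, except possibly the one with eigenvalue $\l_j$.

The tangent space is therefore a sum of subspaces $T_1,\dots,T_m$ such that $d\G_s$ vanishes on $T_{s'}$ for $s'\ne s$. Shrink $\mathcal U$ so that each map $\G_s$ is a submersion onto a submanifold. Then $(\G_1,\dots,\G_m)$ is a submersion into the product of these submanifolds. After shrinking again, its image is a product of open sets. Since different eigenspaces of $A_\Pi$ are orthogonal, we conclude that
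$$\G_s(\Pi)\perp\G_{s'}(\Pi'),\qquad\forall\ \Pi,\Pi'\in\mathcal U,\ s\ne s'.$$

Let $V_s$ be the span of the $\G_s(\Pi)$ for $\Pi\in\mathcal U$. Let $P$ act on $V_s$ by the corresponding eigenvalue, and by $0$ on the orthogonal complement of their sum. We have $\o(L)\in\bigoplus V_s$ and $w(L)=P\o(L)$ for an open set of planes $L$, hence for all of them. Finally, let the orthogonal projection $p_s$ onto $V_s$ act on forms as a derivation. For $\Pi\in\mathcal U$ we find
$$(p_s\cdot\o)(\Pi)=\sum_i\la x_i,p_s\o(\Pi_i)\ra=d_s\,\o(\Pi),$$
so $\o$ is homogeneous of degree $d_s$ in $V_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Suppose that $w\ne0$ and apply Lemma \ref{l3}. Since $P$ is symmetric, $B_w$ vanishes identically, and so does $\Phi_w$ by (\ref{sym}). We have $\mu_w=\mu P$ and $\la\mu(\Pi)e_b,e_a\ra=(e_a\wedge(e_b\i\o))(\Pi)$. In an orthonormal basis adapted to the $V_s$, with $Pe_a=\l_ae_a$, the equation $\Phi_w=0$ thus reads
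$$\sum_{a,b}(\l_b-\l_a)\,\big(e_a\wedge(e_b\i\o)\big)\otimes\big(e_b\wedge(e_a\i\o)\big)=0.$$
Terms corresponding to different ordered pairs of distinct spaces $V_s$ have different multidegrees. With $V':=V_1$ and $V'':=V_2\oplus\dots\oplus V_m$, we deduce that
\beq\label{EF}(E'\otimes E'')(\o\otimes\o)=0,\eeq
where
$$E':=\sum_{e_a\in V'}(e_a\wedge\cdot)\otimes(e_a\i\cdot),\qquad E'':=\sum_{e_b\in V''}(e_b\i\cdot)\otimes(e_b\wedge\cdot).$$
Here $\o\in U'\otimes U''$ with $U':=\L^{d_1}V'$ and $U'':=\L^{q-d_1}V''$, and the two operators act on $U'\otimes U'$ and $U''\otimes U''$ respectively.

These are the operators giving the Pl\"ucker relations. By Pieri's rule their kernels are the Cartan squares, which consist of symmetric tensors. So (\ref{EF}) implies that $\o\otimes\o$ has no component in $\L^2U'\otimes\L^2U''$. This says that $\o\in U'\otimes U''$ has rank one, $\o=\o'\wedge\o''$. Then (\ref{EF}) gives $E'(\o'\otimes\o')=0$ or $E''(\o''\otimes\o'')=0$, so one of the two factors is decomposable. Both have positive degree, so $\o$ has a linear factor, a contradiction.
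\end{proof}

\section{The case where $\o$ has a linear factor}

We return to a closed twistor $q$--form $\o$ on $M$. This case only involves first derivatives.

\begin{epr}\label{wp}
Let $3\le q<n/2$, and suppose that the linear factors of $\o$ span a distribution $E$ of constant rank $e$, with $1\le e\le q$. Then $M$ is locally a warped product $B\times_fN$ with $TB=E$, and $\o$ is given by $(\ref{warp})$, where $\o_N$ is a closed twistor form of degree $r=q-e$ on $N$ without linear factor.
\end{epr}

\begin{proof}
Locally $u=*\o$ is a Killing form of degree $p=n-q>n/2$ with kernel $E$. Write $\n_Xu=X\i v$. For a section $Y$ of $E$, differentiating $Y\i u=0$ gives
\beq\label{ker}(\n_XY)\i u=X\i(Y\i v),\qquad\forall\ X\in TM.\eeq
The left hand side is annihilated by $E$, hence so is $Y\i v$. Taking $X\in E$ then shows that $E$ is integrable with totally geodesic leaves.

For $X\in E^\perp$ let $\phi X$ be the $E^\perp$--component of $\n_XY$. By (\ref{ker}), $u(\phi X,X',\dots)=u(X,\phi X',\dots)$. For every complex polynomial $Q$, the tensor $u(Q(\phi)\,\cdot,\cdot,\dots)$ is therefore a $p$--form on $E^\perp\otimes\mathbb C$ with the same kernel as $Q(\phi)$. So $Q(\phi)$ is zero or has rank at least $p>n/2$. The product of two endomorphisms of such rank cannot vanish, so the minimal polynomial of $\phi$ has degree one. Thus $\phi=\theta(Y)\Id$, and $Y\i v=\theta(Y)u$ by (\ref{ker}).

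It follows that $E^\perp$ is integrable with umbilic leaves. Two such orthogonal foliations define a local twisted product \cite{pr}: we have $g=g_B+f^2g_N$ for a positive function $f$ on $B\times N$, and $\theta(Y)=Y(\log f)$. We normalize $f$ to be $1$ on some slice $\{b_0\}\times N$. Since $\mathcal L_Yu=Y\i du=(p+1)\theta(Y)u$, we get $u=f^{p+1}u_N$ for a $p$--form $u_N$ on $N$ with trivial kernel.

As $E=\ker u$, the restriction of $u$ to each slice $\{b\}\times N$ is a Killing form. In particular $u_N$ is Killing for $g_N$. Moreover $f^{p+1}u_N$ is co--closed for $f^2g_N$ on each slice, which by the conformal change formula for $\delta$ means that
$$(r+1)\,(\mathrm{grad}^N\log f)\i u_N=0.$$
So $f$ is a function on $B$. Taking Hodge duals gives (\ref{warp}) with $\o_N=\pm*_Nu_N$.
\end{proof}

\section{The classification}

Let $\o$ be a non--zero closed twistor $q$--form on $M^n$ with $3\le q\le n/4$. Let $M_0$ be the open set where $\o$ has no linear factor, and let $M_1\subset M_0$ be the open set where in addition $\o$ is not Pfaffian.

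\begin{elem}\label{prop}
Each of the sets $M_0$ and $M_1$ is either empty, or connected and dense. Moreover, for each of its points, it contains the geodesics issued from that point in an open dense set of directions.
\end{elem}

\begin{proof}
Let $x\in M_0$ and let $T$ be a unit vector as in Lemma \ref{res}. Along the geodesic $c$ with initial velocity $T$ the form $\o|_{\dot c^\perp}$ is parallel, so it never has a linear factor. If a form has a linear factor, so does each of its restrictions to a hyperplane. Hence $c$ stays in $M_0$. Restrictions of Pfaffian forms are Pfaffian, so the same argument applies to $M_1$. Consequently a component of $M_i$ is dense in every convex ball which it meets. Its closure is then open, and so equals $M$.
\end{proof}

We can now prove our main result.

\begin{ath}\label{clas}
Let $\o$ be a non--zero closed twistor $q$--form on a connected Riemannian manifold $(M^n,g)$, with $3\le q\le n/4$. Then at least one of the following holds.

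$1.$ $\o$ is special.

$2.$ $q=2k$ and $\o=\pm\s^k$, where $\s$ is a closed twistor $2$--form on $M$ or on a double cover of $M$.

$3.$ $\o$ has a linear factor at every point. Near each point of a dense open set, $M$ is a warped product $B\times_fN$ with $1\le\dim B\le q$, and
$$\o=f^{r+1}\vol_B\wedge\o_N,\qquad r=q-\dim B.$$
Here $\o_N$ has no linear factor, and it is either a special closed twistor $r$--form on $N$ or, up to sign, a power of a closed twistor $2$--form on $N$.

Conversely, all these forms are closed twistor forms. If $M_1\ne\emptyset$ then $1$ holds, and if $M_1=\emptyset\ne M_0$ then $2$ holds.
\end{ath}

\begin{proof}
The converse was recalled in Section 2.

{\sc Case I: $M_1\ne\emptyset$.} By Lemma \ref{int} and Theorem \ref{alg}, equation (\ref{sp}) holds on $M_1$ for some smooth function $\kappa$. It implies $dz=-q\kappa\o$, whence $d\kappa\wedge\o=0$. As $\o$ has no linear factor, $d\kappa=0$. Since $M_1$ is connected and dense, $\o$ is special on $M$.

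{\sc Case II: $M_1=\emptyset\ne M_0$.} By Proposition \ref{pf}, locally on $M_0$ we have $\o=\pm\s^k$ for a smooth $2$--form $\s$, unique up to sign, with $\s^{k+1}\ne0$. We may assume that the sign is $+$. Then
$$X\wedge z=k\,\s^{k-1}\wedge\n_X\s,\qquad\forall\ X.$$
By Lemma \ref{div}, at each point $z=k\,\s^{k-1}\wedge\xi$ for some vector $\xi$. Since $\s^{k+1}\ne0$, multiplication by $\s^{k-1}$ is injective on $2$--forms. Hence $\n_X\s=X\wedge\xi$.

It remains to extend $\s$ to $M$. Contracting the Ricci identity for $\s$ gives $(n-2)\n_X\xi=\sum_je_j\i R_{X,e_j}\s$, cf. \cite[Section 3]{mor}. So closed twistor $2$--forms correspond to the parallel sections $(\s,\xi)$ of a connection on $\L^2M\oplus TM$ which is defined on all of $M$. In any convex ball, choose a point $x\in M_0$ and transport $(\s,\xi)_x$ along the geodesics issued from $x$. By Lemma \ref{prop}, the resulting smooth section agrees with one of our local solutions near each point of a dense subset of the ball. It is therefore parallel and satisfies $\o=\s^k$ on the whole ball. These solutions agree up to sign on connected overlaps, which gives $2$.

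{\sc Case III: $M_0=\emptyset$.} On a dense open set, $\o$ is non--zero and the space of linear factors has locally constant dimension $e\ge1$. There Proposition \ref{wp} applies, with $N$ connected. Since $\o_N$ has no linear factor, $r\ne1$. If $r=0$ then $\o_N$ is constant, hence special. If $r=2$ there is nothing to prove. If $r\ge3$, then $\dim N=n-e\ge4r$, so $\o_N$ falls under Case I or Case II.
\end{proof}

The two building blocks in the theorem are well understood. The $2$--forms $\s$ produced by the proof have rank at least $4$ on a dense set, and the corresponding metrics are described locally in \cite{hoy}. Special forms with $\kappa=1$ correspond to parallel forms on the metric cone. Semmelmann's holonomy argument \cite[Section 4]{sem} then gives the following rigidity statement.

\begin{ecor}\label{compact}
Let $M^n$ be compact and let $\o$ be a non--parallel closed twistor $q$--form, $3\le q\le n/4$, which has no linear factor at some point. Then one of the following holds.

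$1.$ $M$ has constant positive curvature.

$2.$ After rescaling, the universal cover of $M$ is $3$--Sasakian, with contact forms $\eta_1,\eta_2,\eta_3$, and $\o$ lifts to a homogeneous polynomial with constant coefficients in $d\eta_1,d\eta_2,d\eta_3$.

$3.$ $\o=\pm\s^k$ for a closed twistor $2$--form $\s$ on $M$ or on a double cover.

In particular, if $q$ is odd then $M$ is a spherical space form.
\end{ecor}

\begin{proof}
By Theorem \ref{clas} we may assume that $M_1\ne\emptyset$ and that $\o$ is special. Integrating $\la dz,\o\ra$ gives
$$q\kappa\int_M|\o|^2=(n-q+1)\int_M|z|^2>0,$$
so we can rescale to $\kappa=1$. Then $r^q\o-r^{q-1}dr\wedge z$ is parallel on the cone $dr^2+r^2g$ over the universal cover. By Gallot's theorem \cite{gal}, the cone over a complete manifold is flat or irreducible. If it is flat, we are in case $1$.

Otherwise, the Ricci curvature of the cone vanishes in the radial direction, so the cone is neither locally symmetric nor quaternion--K\"ahler with non--zero scalar curvature. Its dimension is at least $13$, and it carries a non--zero parallel $q$--form. By Berger's list its holonomy is $\mathrm U(m)$, $\mathrm{SU}(m)$ or $\mathrm{Sp}(m/2)$, where $2m=n+1$. For the first two groups, the invariant forms of degree $q<m$ are multiples of powers of the K\"ahler form, which would make $\o$ Pfaffian. For the third, they are the polynomials in the three K\"ahler forms. Restricting to $r=1$ gives case $2$.
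\end{proof}

The exterior derivative of a form is closed. Hence Theorem \ref{clas} applies in particular to the manifolds in the last question of \cite{mor}, those carrying a twistor $p$--form whose derivative is a non--zero twistor form, whenever $2\le p\le n/4-1$.

Two questions remain open. The first is the optimal range of degrees. Some bound is needed: on $S^{q-1}\times S^{q-1}$, with $q\ge4$, take the sum of two non--zero Killing $(q-2)$--forms, one from each factor. Its Hodge dual is a closed twistor $q$--form with linear factors, but the distribution orthogonal to them is not umbilic, and the conclusion of Theorem \ref{clas} fails. We expect the theorem to hold for all $3\le q<n/2$. The full strength of the hypothesis $n\ge4q$ is only used in the observation $(*)$ of Section 4.

The second question concerns Killing forms of low degree. The nearly K\"ahler manifolds of dimension greater than $6$ show that other families occur in degree $2$. It would be interesting to know whether any occur in degree at least $4$, apart from sums of the forms described here.

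\end{document}
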